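\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof:}\ }
\renewcommand{\labelenumi}{\alph{enumi})}
\begin{document}

\begin{center}
{\Large\sc A Realization Theorem for the Fibers}\\[1mm]
{\Large\sc and the Monodromy of Polynomial Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{\S 1. Introduction}

The topology of a polynomial map is well understood when its singularities at
infinity are mild. Much less is known about what can happen without such a
hypothesis. In this paper we prove a general existence theorem. Below the middle
dimension, polynomials reproduce the fibers and the monodromy of regular functions on
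a large class of varieties, up to an explicit loop space. The class is large enough
to encode every smooth variety and every finite complex.

We start by fixing the terminology. A regular function $g$ on a smooth complex variety
is a locally trivial fibration outside a finite subset of $\C$ \cite{V}. Hence it has
a general fiber and a monodromy representation. The image of a large circle under this
representation is the monodromy at infinity. Homology is taken with integer
coefficients. A map is {\it $n$-connected} if it is bijective on $\pi_i$ for $i<n$ and
surjective on $\pi_n$. We write $\Omega$ for the loop space and $S^2X$ for the double
suspension of $X$.

If $W$ is a connected space with a base point and $Y\subset W$, let $Y^h$ be the
homotopy fiber of the inclusion, that is, the space of paths in $W$ from the base
point to $Y$. It fibers over $Y$ with fiber $\Omega W$. If the inclusion is
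null-homotopic, then $Y^h\simeq Y\times\Omega W$.

\medskip\noindent{\it Definition} (cf. \cite{AFKKZ}): A smooth connected quasi-affine
variety is {\it flexible} if the group generated by its algebraic $(\C,+)$-actions is
transitive on it.
\medskip

For a polynomial $f:\C^{n+1}\to\C$, the earlier results closest to our subject are the
following.
\begin{enumerate}
\item If $f$ is tame, or has isolated singularities including at infinity, its general
fiber is a bouquet of $n$-spheres \cite{Br}, \cite{ST}.
\item For $(\ast)$-polynomials, Garc\'\i a L\'opez and N\'emethi \cite{GN} computed the
Jordan form of the monodromy at infinity from the local types and the position of the
singular points of the hypersurface at infinity.
\item If the singularities, including those at infinity, have dimension $s$, the
reduced rational cohomology of every fiber vanishes below degree $n-s-1$. See
\cite{MM} for this and for bounds on the first Betti number which may be non-zero.
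\item In the opposite direction, the Milnor fiber of $\sum y_ig_i(x)$ has the homotopy
type of the local complement of $\{g_1=\dots=g_r=0\}$ \cite{FB}. This device sees the
variety $\{g_1=\dots=g_r=0\}$ through its complement, in degrees which grow with the
codimension.
\end{enumerate}

A morphism $\varphi:\C^{n+1}\to W$ assigns to each point $x$ the path
$s\mapsto\varphi(sx)$, $s\in[0,1]$. If $f=g\circ\varphi$, this gives maps
\[
\theta_c:f^{-1}(c)\to g^{-1}(c)^h\qquad(c\in\C).
\]
They are the restrictions of a single map on $\C^{n+1}$, so they commute with the
monodromy. Our result reads as follows.

\stat{Main Theorem:}

\smallskip\noindent{\it I. Let $W$ be a $2$-connected flexible variety, $g$ a
non-constant regular function on $W$, $A\subset\C$ a finite set, and $n\ge2$. There is
a morphism $\varphi:\C^{n+1}\to W$ such that, for the polynomial $f=g\circ\varphi$, the
map $\theta_c$ is $n$-connected for every $c\in A$ and for all but finitely many
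$c\in\C$. One can take $\varphi$ transversal to any finite collection of smooth
subvarieties of $W$.

\smallskip\noindent II. Let $X\subsetneq\C^M$ be a smooth connected closed subvariety,
and let $t:W_X\to\C$ be the deformation of $\C^M$ to the normal bundle of $X$. Then
$W_X$ is flexible and homotopy equivalent to $S^2X$. In particular, part I applies to
it.}
\medskip

The fibers of $f$ have the homotopy type of complexes of dimension at most $n$, so the
range in part I cannot be improved in general. In the next three statements $n\ge2$.

\stat{Corollary 1:}{\it Let $X$ be a smooth connected quasi-projective variety. There
is a polynomial $f:\C^{n+1}\to\C$, with $0$ as a regular value and with general fiber
$F$, which admits $n$-connected maps
\[
f^{-1}(0)\to X\times\Omega S^2X,\qquad F\to\Omega S^2X .
\]}

\stat{Corollary 2:}{\it Let $h$ be a non-constant regular function on a smooth
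connected quasi-projective variety $X$, with general fiber $X_c$. There is a polynomial
$f:\C^{n+1}\to\C$, with general fiber $F_c$, and there are surjections
\[
H_{j+1}(F_c)\to H_j(X,X_c)\qquad(1\le j\le n-1)
\]
which commute with the whole monodromy representation, in particular with the
monodromy at infinity. If $j\le n-2$ and $H_i(X,X_c)=0$ for $i<j$, then the map is an
isomorphism and $\widetilde H_i(F_c)=0$ for $i\le j$.}

\stat{Corollary 3:}{\it Let $K$ be a finite connected complex of dimension at most $n$.
Then $K$ is a homotopy retract of a hypersurface $V\subset\C^{n+1}$ with simple normal
crossings, and $\pi_1(V)=\pi_1(K)$. In particular, every finitely presented group is
the fundamental group of a surface with simple normal crossings in $\C^3$.}
\medskip

The same tools give an algebraic counterpart of Corollary 1.

\stat{Retraction Theorem:}{\it For every smooth connected affine variety $X$ there are
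a smooth hypersurface $V$ in an affine space and morphisms $X\to V\to X$ whose
composition is the identity.}
\medskip

Thus the cohomology, the Chow groups and the $K$-groups of $X$ are direct summands of
those of a smooth affine hypersurface. All these statements are existence results. They
do not determine the middle homology of the fibers, and they do not classify the
homotopy types of hypersurfaces.

The proof uses several known ideas. Compositions of additive group actions, and the
fact that their critical loci can be given large codimension, come from \cite{AFKKZ}.
They yield surjections from affine spaces onto flexible varieties (cf. \cite{Ar},
\cite{Ku}). The new point, (2.5), is that these surjections approximate the path
fibration. It is in the spirit of Segal's theorem on rational functions \cite{Se}. When
$X$ is a hypersurface, $W_X$ is the variety $ty=\chi(x)$, whose flexibility is due to
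Kaliman and Zaidenberg \cite{KZ}. In higher codimension, the blow-up of $\C^M$ along $X$
is known to have the weaker property of subellipticity \cite{LT}, \cite{KKT}. For
projective surfaces with simple normal crossings, which are not required to be
hypersurfaces, the last assertion of Corollary 3 is due to Kapovich and Koll\'ar
\cite{KK}.

\head{\S 2. Proof of the main theorem}

\head{I. Words and their fibers}

In subsections I--V, $W$ is a $2$-connected flexible variety of dimension $d$, and
$n\ge2$ is fixed.

A {\it word} is a finite sequence $\Gamma=(\rho_1,\dots,\rho_N)$ of $(\C,+)$-actions on
$W$. We identify $\Gamma$ with $\C^N$, and we let $\gamma\in\Gamma$ act on $W$ as
$\rho_N(\gamma_N)\circ\dots\circ\rho_1(\gamma_1)$. The concatenation $\Gamma'\Gamma$
means that $\Gamma$ is applied first. The word $\Gamma^{-1}$ parametrizes the inverses
of the elements of $\Gamma$.

For $p\in W$ put $\pi_p(\gamma)=\gamma p$, and let $\Gamma_p\subset\Gamma$ be the open
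set where $\pi_p$ is a submersion. Set
\[
\Gamma_{p,q}=\Gamma_p\cap\pi_p^{-1}(q),\qquad
\kappa(\Gamma)=\min_{p\in W}\ {\rm codim}\,(\Gamma-\Gamma_p).
\]
Each $\Gamma_{p,q}$ is smooth of pure dimension $N-d$. A pair $(\gamma,\gamma')$ lies in
$(\Gamma'\Gamma)_p$ as soon as $\gamma\in\Gamma_p$ or $\gamma'\in\Gamma'_{\gamma p}$.
Therefore
\[
\kappa(\Gamma'\Gamma)\ge\kappa(\Gamma)+\kappa(\Gamma').
\]

We call $\Gamma$ {\it long} if all the maps $\pi_p$ are surjective and both $N$ and
$\kappa(\Gamma)$ are at least $d+n+2$. By \cite[Proposition 1.5]{AFKKZ}, there is a word
for which all the $\pi_p$ are surjective. It has $\kappa\ge1$ by generic smoothness, so
its high powers are long. A concatenation which has a long factor is again long.

Let $\Gamma$ be long. Removing a subvariety of codimension $r$ from a complex manifold
does not change $\pi_i$ for $i\le2r-2$, so $\Gamma_p$ is $n$-connected. Every component
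of $\pi_p^{-1}(q)$ has dimension at least $N-d$, hence meets $\Gamma_p$. Thus
$\Gamma_p\to W$ is a surjective submersion.

Let $\cP_p\to W$ be the fibration of paths starting at $p$, and let $\Omega_{p,q}$ be its
fiber over $q$. This fiber is simply connected, because $W$ is $2$-connected. Sending
$\gamma$ to the path $s\mapsto(s\gamma)p$ gives a map $\Gamma_p\to\cP_p$ over $W$, and
hence maps
\begin{equation}
\Gamma_{p,q}\to\Omega_{p,q}.\tag{2.1}
\end{equation}
Our aim is to find a long word for which all the maps (2.1) are $n$-connected. We first
make the fibers connected. Then we show that replacing $\Gamma$ by $\Gamma^{-1}\Gamma$
gains one degree.

\head{II. Connected fibers}

\noindent(2.2) {\bf Lemma:} {\it If $\Gamma$ is long and
$\Theta=\Gamma^{-1}\Gamma\Gamma$, then $\Theta_{p,q}$ is connected for all $p,q$.}

\pf The set
\[
Q=\{(\gamma,\beta,\gamma')\in\Gamma_p\times\Gamma\times\Gamma_q:\
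\beta\gamma p=\gamma'q\}
\]
is open in $\Theta_{p,q}$. It is dense, since its complement has dimension at most
$3N-\kappa(\Gamma)<3N-d$. The projection of $Q$ to the middle factor is a submersion.
So it suffices to prove that its general fiber $Q_\beta$ is irreducible.

This fiber is the fiber product of the submersions $\beta\pi_p:\Gamma_p\to W$ and
$\pi_q:\Gamma_q\to W$. Let $K_1,K_2$ be the corresponding extensions of $\C(W)$. Let
$L_i$ be the algebraic closure of $\C(W)$ in $K_i$, and $M_i$ the Galois closure of
$L_i$. The branch divisors of $M_1$ and $M_2$ in $W$ have the form $\beta B_p$ and $B_q$,
where $B_p$ and $B_q$ do not depend on $\beta$.

Choose a point on each component of $B_p$. A general $\beta$ moves all these points off
$B_q$, so $\beta B_p$ and $B_q$ have no common component. Then $M_1\cap M_2$ is
unramified in codimension one. By purity of the branch locus it defines a finite \'etale
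covering of $W$, which is trivial because $\pi_1(W)=1$. Hence $L_1\otimes_{\C(W)}L_2$ is
a field. The extensions $K_i/L_i$ are regular, so $K_1\otimes_{\C(W)}K_2$ is a domain.
Since $Q_\beta$ is flat over $W$, it is irreducible. $\Box$

\head{III. The first relative homology group}

For any map $Z\to E$, we write $H_*(E,Z)$ for the relative homology of its mapping
cylinder. Subscripts denote restriction to a subset of $W$.

\medskip\noindent(2.3) {\bf Lemma:} {\it Let $u:Z\to W$ be an algebraic submersion,
$E\to W$ a Hurewicz fibration, and $Z\to E$ a continuous map over $W$. Assume that
$H_j(E_w,Z_w)=0$ for all $w\in W$ and $j\le k$. Let $W_0\subset W$ be a dense Zariski
open set over which $u$ is a locally trivial fibration, and let $\cH$ be the local system
$w\mapsto H_{k+1}(E_w,Z_w)$ on $W_0$. Then
\[
H_j(E,Z)=0\quad(j\le k),\qquad H_{k+1}(E,Z)=H_0(W_0,\cH).
\]}

\pf Over $W_0$ both statements follow from the relative Serre spectral sequence. By
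generic local triviality \cite[Corollaire 5.1]{V}, there are open sets
$W_0\subset W_1\subset\dots\subset W_m=W$ such that each $S=W_i-W_{i-1}$ is smooth of
pure codimension $r\ge1$ and $u$ is a locally trivial fibration over $S$. The same
spectral sequence gives $H_j(E_S,Z_S)=0$ for $j\le k$.

Take a tubular neighborhood $T$ of $S$ in $W_i$, and a tubular neighborhood of $Z_S$
inside $Z_T$. Cap product with the pull-backs of a Thom cocycle of $S$ gives
isomorphisms
\[
H_j(Z_{W_i},Z_{W_{i-1}})\simeq H_{j-2r}(Z_S),\qquad
H_j(E_{W_i},E_{W_{i-1}})\simeq H_{j-2r}(E_S),
\]
which commute with $Z\to E$ at the level of chains. So there is a long exact sequence
\[
\dots\to H_j(E_{W_{i-1}},Z_{W_{i-1}})\to H_j(E_{W_i},Z_{W_i})\to
H_{j-2r}(E_S,Z_S)\to\cdots
\]
whose third term vanishes for $j\le k+2$. Hence adding $S$ changes nothing in degrees
$j\le k+1$. $\Box$

\head{IV. Doubling a word}

We call a long word {\it $k$-good} if, for all $p$ and $q$, the fiber $\Gamma_{p,q}$ is
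connected and $H_j(\Omega_{p,q},\Gamma_{p,q})=0$ for $j\le k$. Since $\Omega_{p,q}$ is
simply connected, the word $\Theta$ of (2.2) is $1$-good.

\medskip\noindent(2.4) {\bf Proposition:} {\it Let $\Gamma$ be $k$-good, with
$1\le k<n$. Then $D=\Gamma^{-1}\Gamma$ is $(k+1)$-good, and every $D_{p,q}$ is simply
connected.}

\pf The fiber product
\[
P=\Gamma_p\times_W\Gamma_q=\{(\gamma,\gamma')\in\Gamma_p\times\Gamma_q:\
\gamma p=\gamma'q\}
\]
is open in $D_{p,q}$, and its complement has codimension at least
$\kappa(\Gamma)-d\ge n+2$. So we may replace $D_{p,q}$ by $P$. The projection
$P\to\Gamma_p$ is a surjective submersion with connected fibers. Hence $P$ is connected.

Concatenation of paths identifies $\cP_p\times_W\cP_q$ with $\Omega_{p,q}$. We check that
the resulting map $P\to\Omega_{p,q}$ is homotopic to the map (2.1) of the word $D$. The
latter is homotopic to the map which follows first $s\mapsto(s\gamma)p$ and then
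$r\mapsto(r\gamma')^{-1}\gamma'q$. Consider
\[
(r,s)\mapsto(r\gamma')^{-1}(s\gamma')q,\qquad 0\le r\le s\le1 .
\]
This is constant on the side $r=s$ of the triangle. So it deforms the second path, with
fixed ends, into the reverse of $s\mapsto(s\gamma')q$, as required.

Choose $W_0$ over which both $\Gamma_p$ and $\Gamma_q$ are locally trivial, and let
$\cH_p,\cH_q$ be the local systems given by (2.3). As $\cP_p$ is contractible and
$\Gamma_p$ is $n$-connected, (2.3) gives
\[
H_0(W_0,\cH_p)=H_{k+1}(\cP_p,\Gamma_p)=0,
\]
and likewise $H_0(W_0,\cH_q)=0$.

Now consider $P\to\cP_p\times_W\cP_q$. Over $w$ it is the product of the maps
$\Gamma_{p,w}\to\Omega_{p,w}$ and $\Gamma_{q,w}\to\Omega_{q,w}$, and all four spaces are
connected. Factor it through $\Omega_{p,w}\times\Gamma_{q,w}$ and apply the K\"unneth
formula. We find that its relative homology vanishes in degrees $\le k$, and that its
local system $\cH$ in degree $k+1$ fits into an exact sequence
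\[
\cH_p\to\cH\to\cH_q\to0 .
\]
The functor $H_0(W_0,\cdot)$ is right exact, so $H_0(W_0,\cH)=0$. By (2.3),
$H_j(\Omega_{p,q},P)=0$ for $j\le k+1$. Thus $D$ is $(k+1)$-good. As $k+1\ge2$, we also
get $H_1(P)=0$.

It remains to show that $\pi_1(P)$ is abelian. For a surjective submersion of smooth
varieties with connected fibers, the kernel of the induced map on $\pi_1$ is the image of
$\pi_1$ of a general fiber \cite[Lemma 1.5]{N}. Take a general point
$(\gamma,\gamma')\in P$, lying over $w$. Since $\Gamma_p$ and $\Gamma_q$ are simply
connected, each of the two subspaces $\Gamma_{p,w}\times\{\gamma'\}$ and
$\{\gamma\}\times\Gamma_{q,w}$ carries the whole of $\pi_1(P)$. Loops in the first commute
with loops in the second, because $\Gamma_{p,w}\times\Gamma_{q,w}\subset P$. $\Box$

\medskip\noindent(2.5) {\bf Theorem:} {\it There is a long word $\Gamma$ such that, for
every $p\in W$ and every subspace $Y\subset W$, the map
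$\Gamma_p\cap\pi_p^{-1}(Y)\to Y^h$ is $n$-connected.}

\pf Start from $\Theta$ and apply (2.4) $n-1$ times. We obtain an $n$-good word $\Gamma$
with simply connected fibers. By Whitehead's theorem, all the maps (2.1) are
$n$-connected.

Let $R$ be the space of pairs $(\gamma,\lambda)$, where $\gamma\in\Gamma_p$ and $\lambda$
is a path in the fiber $\Omega_{p,\gamma p}$ which starts at the image of $\gamma$. Then
$R_Y$ deformation retracts onto $\Gamma_p\cap\pi_p^{-1}(Y)$. The map
$(\gamma,\lambda)\mapsto\lambda(1)$ is the composition
\[
R\to\Gamma_p\times_W\cP_p\to\cP_p
\]
of a fibration and of a pull-back of a submersion. Hence it is a Serre microfibration,
that is, homotopies of discs lift for a short time. The same is true of its restriction
$R_Y\to Y^h$. The fibers are homotopy fibers of the maps (2.1), so they are
$(n-1)$-connected. A Serre microfibration with $(n-1)$-connected fibers is $n$-connected
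\cite[Proposition 2.6]{GRW}. $\Box$

\head{V. The proof of the main theorem, part I}

Take $\Gamma$ as in (2.5), fix $p$, and put $Z_c=\Gamma_p\cap(g\pi_p)^{-1}(c)$. Since
$\kappa(\Gamma)\ge n+2$, a general affine subspace $L\subset\Gamma$ of dimension $n+1$
lies in $\Gamma_p$. Identify $L$ with $\C^{n+1}$ and set $\varphi=\pi_p|_L$. The map
$\pi_p$ is a submersion on $\Gamma_p$, so Bertini's theorem gives the required
transversality.

We have $f^{-1}(c)=L\cap Z_c$. Because $\Gamma$ is convex, $\theta_c$ agrees, up to
homotopy and change of base point, with the composition
\[
L\cap Z_c\hookrightarrow Z_c\to g^{-1}(c)^h .
\]
The second map is $n$-connected by (2.5). For the first we use the Lefschetz theorem for
quasi-projective local complete intersections \cite[II, 1.2]{GM}: the inclusion of a
general linear section of dimension $n$ is $n$-connected. It applies to each connected
component of the hypersurface $Z_c$. So, for a fixed $c$, the map $\theta_c$ is
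$n$-connected for general $L$. This settles the values in $A$.

Finally, the family of pairs $(Z_c,L\cap Z_c)$ is topologically locally trivial over a
dense Zariski open set of parameters $(L,c)$ \cite{V}. This set is connected, and it
contains a point where the inclusion is $n$-connected. Hence the inclusion is
$n$-connected at all its points. For general $L$, this covers all but finitely many $c$.
$\Box$

\head{VI. The proof of the main theorem, part II}

Let $I\subset\C[x_1,\dots,x_M]$ be the ideal of $X$. Then $W_X={\rm Spec}\,B$, where
\[
B=\C[x,\,t,\,I/t]\subset\C[x,t,t^{-1}].
\]
This variety is smooth and $t$ is a submersion. The fiber $E=t^{-1}(0)$ is the normal
bundle of $X$, and $W_X-E=\C^M\times\C^*$. The zero set of $I/t$ is a copy of $X\times\C$.

\medskip\noindent{\it The homotopy type.} Choose a tubular neighborhood of $E$ framed by
$t$. Its intersection with $W_X-E$ is homotopy equivalent to $X\times S^1$, and
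$\arg t:W_X-E\to S^1$ is a homotopy equivalence. Thus $W_X$ is the homotopy push-out of
the projections $X\leftarrow X\times S^1\to S^1$:
\begin{equation}
W_X\simeq X*S^1=S^2X.\tag{2.6}
\end{equation}
This space is $2$-connected because $X$ is connected. The inclusion of $E$ corresponds to
$X\subset X*S^1$, which is null-homotopic.

\medskip\noindent(2.7) {\bf Lemma:} {\it For every $x_0\in X$ there are a function
$b\in{\cal O}(X)$ with $b(x_0)\ne0$ and a $(\C,+)$-action on $W_X$ which preserves
$X\times\C$ and acts on it by $a\cdot(x,t)=(x,t+ab(x))$.}

\pf Let $e=\dim X$ and choose general linear coordinates
$(u_1,\dots,u_e,w,z_2,\dots,z_{M-e})$. Then $u:X\to\C^e$ is finite and flat, its fiber
through $x_0$ is reduced, and $w$ separates the points of this fiber. Let
$\chi\in\C[u][w]$ be the characteristic polynomial of $w$ on ${\cal O}(X)$, and let
$\Delta\in\C[u]$ be its discriminant. Both $\Delta$ and $\chi_w=\partial\chi/\partial w$
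are non-zero at $x_0$.

After inverting $\Delta$, the algebra ${\cal O}(X)$ becomes $\C[u,\Delta^{-1}][w]/(\chi)$.
So $I[\Delta^{-1}]$ is generated by $\chi$ and by elements $z_i-R_i$, with
$R_i\in\C[u,\Delta^{-1}][w]$. Put $y=\chi/t$ and $y_i=(z_i-R_i)/t$. Then
\[
B[\Delta^{-1}]=\C[u,\Delta^{-1}][w,t,y,y_2,\dots,y_{M-e}]/(ty-\chi).
\]
The derivation
\[
\delta_0=y\,\frac{\partial}{\partial w}+\chi_w\,\frac{\partial}{\partial t}
\]
kills $ty-\chi$. It is triangular, hence locally nilpotent on $B[\Delta^{-1}]$. Since $B$
is finitely generated, $\delta=\Delta^m\delta_0$ preserves $B$ for large $m$. It is
locally nilpotent because $\delta_0\Delta=0$. So it defines an action on $W_X$.

Where $\Delta\ne0$, the subvariety $X\times\C$ is given by $y=y_i=0$. It is invariant,
and on it $\delta$ kills $u$ and $w$ and sends $t$ to $b=\Delta^m\chi_w$. By density, the
formula of the lemma holds on all of $X\times\C$. $\Box$

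\medskip\noindent{\it Flexibility.} The derivations $t\,\partial/\partial x_i$ preserve
$B$. Their flows $x\mapsto x+tv$, $v\in\C^M$, are transitive on each fiber $t^{-1}(c)$
with $c\ne0$. On $E$ they translate each normal space $N_x$ by the class of $v$, so they
are transitive on $N_x$. By (2.7), the orbit of $(x,0)$ meets every fiber of $t$. Hence
all the $N_x$ and all the non-zero fibers lie in a single orbit. $\Box$

\head{VII. The proofs of the corollaries}

In Corollaries 1 and 2 we may replace $X$ by an affine variety which is an affine space
bundle over it \cite{J}. So we assume that $X$ is closed in $\C^M$ and $X\ne\C^M$.

\medskip\noindent{\it Corollary 1.} Apply the theorem to $W_X$, $g=t$ and $A=\{0\}$, with
$\varphi$ transversal to $E$. By (2.6), $E^h\simeq X\times\Omega S^2X$. For $c\ne0$ the
fiber $t^{-1}(c)$ is contractible, so $t^{-1}(c)^h\simeq\Omega S^2X$. $\Box$

\medskip\noindent{\it Corollary 2.} Embed $X$ so that $h=x_1$, and apply the theorem to
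$W=W_X$ and $g=x_1$. For general $c$, the fiber $W_c=g^{-1}(c)$ is smooth and transversal
to $E$. Moreover $W_c-E=\C^{M-1}\times\C^*$, and $W_c\cap E$ is a vector bundle over
$X_c$. The pair $(W-E,W_c-E)$ is acyclic. So the Thom isomorphism gives
\[
H_{j+2}(W,W_c)=H_j(X,X_c),
\]
compatibly with the monodromy. The map in the statement is the composition
\[
H_{j+1}(F_c)\to H_{j+1}(W_c^h)=H_{j+2}(\cP_p,W_c^h)
\stackrel{\tau}{\longrightarrow}H_{j+2}(W,W_c).
\]
The first arrow is onto for $j+1\le n$ and bijective for $j+1<n$.

The proof of (2.6) shows that $(W,W_c)\simeq(SY,SY')$, where $Y=SX$ and $Y'=SX_c$. Let
$CY$ be the cone over $Y$. The collapsing map $(CY,Y\cup CY')\to(SY,SY')$ is an
isomorphism on homology. It lifts to $(\cP_p,W_c^h)$ because $CY$ is contractible. Hence
$\tau$ is onto.

If $H_i(X,X_c)=0$ for $i<j$, the relative Serre spectral sequence of $\cP_p\to W$ shows
that $H_i(\cP_p,W_c^h)=0$ for $i<j+2$ and that $\tau$ is bijective. $\Box$

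\medskip\noindent{\it Corollary 3.} We may assume that $K$ is a simplicial complex with
vertices $1,\dots,m$, where $m\ge2$. We count the empty set as a face. Put
\[
W=\{z\in\C^m:\ \{i:z_i=0\}\ \mbox{is a face of}\ K\},\qquad g=z_1\cdots z_m .
\]
The complement $\C^m-W$ has codimension at least two, so $W$ is $2$-connected. It is also
flexible, by the following argument of Gromov and Winkelmann \cite{Wi}. Given $z\in W$ and
a general vector $v$, there is a polynomial $b$, constant along $v$, which vanishes on
$\C^m-W$ but not at $z$. The actions $x\mapsto x+ab(x)v$ show that every orbit is open.
Hence there is only one orbit.

Let $E=g^{-1}(0)$ and $E_i=W\cap\{z_i=0\}$. The non-empty intersections of the $E_i$ are
smooth and connected, and they correspond to the non-empty faces of $K$. Apply the theorem
with $A=\{0\}$ and with $\varphi$ transversal to these intersections. Then $V=f^{-1}(0)$
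has simple normal crossings. Since $\Omega W$ is simply connected,
$\pi_1(V)=\pi_1(E^h)=\pi_1(E)$.

A superscript $+$ will denote the part where all coordinates are real and non-negative.
The map $z\mapsto(|z_1|,\dots,|z_m|)$ retracts $E$ onto $E^+$. The convex semialgebraic
sets $E_i^+$ cover $E^+$ with nerve $K$, so $E^+\simeq K$. The set $W^+$ is convex too.
Hence the inclusion $E^+\subset E$ lifts to $E^h$. Since $\dim K\le n$, it lifts up to
homotopy to $V$. Thus $K$ is a homotopy retract of $V$.

It remains to see that $\pi_1(E^+)\to\pi_1(E)$ is onto. Each non-empty $E_i\cap E_j$ is
connected and meets $E^+$. So $\pi_1(E)$ is generated by $\pi_1(E^+)$ and by conjugates of
loops in the $E_i$. The group $\pi_1(E_i)$ is generated by orbits of the coordinate
circles, because $E_i$ has a dense torus orbit. Each coordinate circle acts on the
connected space $E$ with a fixed point, so its orbits are null-homotopic in $E$. $\Box$

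\head{VIII. The proof of the retraction theorem}

Embed $X$ in $\C^M$ and use the notation of subsection VI. Choose actions
$\rho_1,\dots,\rho_r$ as in (2.7) whose functions $b_1,\dots,b_r$ have no common zero on
$X$. Choose $a_i\in{\cal O}(X)$ with $\sum a_ib_i=-1$. Define
\[
\psi:\C^M\times\C^r\to W_X,\qquad
\psi(x,\alpha)=\rho_r(\alpha_r)\cdots\rho_1(\alpha_1)(x,1),
\]
where $(x,1)\in\C^M\times\C^*$. For $x\in X$ we have
$\psi(x,\alpha)=(x,1+\sum\alpha_ib_i(x))$. Let $\sigma(x)=(x,a_1(x),\dots,a_r(x))$ and
$Y=\sigma(X)$. Then $\psi\sigma$ is the zero section of $E$, and $\psi$ is transversal to
$E$ along $Y$.

We now perturb $\psi$ away from $Y$. Let $\Gamma$ be a word on $W_X$ with
$\kappa(\Gamma)>M+r$, and let $q_1,\dots,q_l$ generate the square of the ideal of $Y$. For
$\lambda\in\Gamma^l$ and $v\in\C^{M+r}$ put
\[
\gamma(v,\lambda)=\sum_jq_j(v)\lambda_j\in\Gamma,\qquad
\psi_\lambda(v)=\gamma(v,\lambda)\,\psi(v).
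\]
The map $\psi_\lambda$ agrees with $\psi$ to first order along $Y$. For $v\notin Y$, the
linear map $\lambda\mapsto\gamma(v,\lambda)$ is onto. Hence the pairs $(v,\lambda)$ with
$v\notin Y$ and $\gamma(v,\lambda)\notin\Gamma_{\psi(v)}$ form a set of codimension
greater than $M+r$. A general $\lambda$ occurs in no such pair. At all other pairs with
$v\notin Y$, the map $(v,\lambda)\mapsto\psi_\lambda(v)$ is a submersion.

By generic smoothness, $\psi_\lambda$ is therefore transversal to $E$ everywhere for
general $\lambda$. The hypersurface $V=\{t\circ\psi_\lambda=0\}$ is smooth and contains
$Y$. The composition of $\psi_\lambda:V\to E$ with the projection $E\to X$ is a left
inverse of $\sigma$. $\Box$

\head{\S 3. Examples}

\noindent{\it I. Projective curves:}
\medskip

Let $X$ be a smooth projective curve of genus $\gamma$, and let $f$ be given by
Corollary 1. By the Bott--Samelson theorem, $H_*(\Omega S^2X)$ is the tensor algebra on
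$2\gamma$ generators of degree two and one generator of degree three. So, in degrees less
than $n$, the Betti numbers of the general fiber and of the smooth fiber $f^{-1}(0)$ are
the coefficients of
\[
\frac{1}{1-2\gamma s^2-s^3}\qquad\mbox{and}\qquad
\frac{1+2\gamma s+s^2}{1-2\gamma s^2-s^3},
\]
respectively. The inclusion $\C^M\times\C^*\subset W_X$ is null-homotopic, so the monodromy
is trivial in these degrees. As $0$ is a regular value, the difference between the two
fibers is produced entirely at infinity.

\bigskip\noindent{\it II. Lefschetz pencils:}
\medskip

Let $Y$ be any smooth connected projective variety of dimension $j\ge1$, with a Lefschetz
pencil of hyperplane sections. Remove a smooth member $Y_\infty$, and let $h$ be the
resulting function on $X=Y-Y_\infty$. The group $H_i(X,X_c)$ vanishes for $i\ne j$, and
$H_j(X,X_c)$ is freely generated by the Lefschetz thimbles.

Corollary 2, with $n=j+2$, gives a polynomial in $j+3$ variables whose general fiber has
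no reduced homology below degree $j+1$. Its homology in degree $j+1$ is exactly the
lattice of thimbles, with the same integral monodromy representation. The number of
variables depends only on the dimension of $Y$, and not on its equations.

\end{document}
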